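\documentclass[a4paper,aps,twocolumn,nobibnotes,pra]{revtex4-1}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs}

\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\vec}[1]{\bm{#1}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Generalizing optimal Bell inequalities to any number of parties using ordered lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A generalization of a Bell inequality is a facet of the local polytope for more parties that reduces to the given inequality when the added parties answer deterministically. For the I3322 and I4422 inequalities, permutation-invariant generalizations have been found by computer search for three parties. We prove that every nontrivial permutation-invariant facet, with any number of settings and outcomes, has permutation-invariant generalizations to any number $N$ of parties. For fixed local settings and outcomes, they can be computed in time polynomial in $N$. For I3322 we give an $N$-party generalization in closed form and show that, for odd $N$, its quantum-to-classical ratio is exactly $2^{(N-1)/2}$. We obtain generalizations with the same noise tolerance for all I$mm$22 inequalities and, asymptotically, for every nontrivial symmetric bipartite facet.
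\end{abstract}

\maketitle

\section{Introduction}

The correlations that admit a local hidden variable model form a polytope, and the facets of this local polytope are the optimal Bell inequalities \cite{brunner2014}. Their violation certifies entanglement without assumptions on the measurement devices, so one would like to have such inequalities for many particles. Listing all facets, however, is out of reach beyond the smallest scenarios \cite{pitowsky1991}.

A more modest aim is to start from a known facet and extend it to more parties. Following Bernards and G\"uhne \cite{bernards2020,bernards2021}, we call a Bell inequality a \emph{generalization} of another one if it defines a facet and turns into the latter when the additional parties are assigned deterministic outcomes. The model example is the Mermin-Ardehali-Belinskii-Klyshko (MABK) family \cite{mermin1990,ardehali1992,belinskii1993}, which generalizes the Clauser-Horne-Shimony-Holt (CHSH) inequality \cite{clauser1969}. It exists for every number $N$ of parties, it is \emph{symmetric}, meaning invariant under all permutations of the parties, and its quantum violation grows as $2^{(N-1)/2}$. It is natural to ask which other facets have a family of this kind.

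Bernards and G\"uhne introduced the cone-projection technique (CPT) to search for generalizations. With it they found all 3050 classes of symmetric three-party generalizations of the I3322 inequality \cite{froissart1981,sliwa2003,collins2004}. They also found 13 classes for the I4422 inequality, under an additional symmetry, as well as hybrid CHSH-I3322 inequalities and four-party generalizations of a guess-your-neighbor's-input inequality \cite{bernards2020,bernards2021}. The CPT, like the earlier method of Ref.~\cite{bancal2010}, requires a facet enumeration for each scenario, and it does not tell in advance whether a solution exists.

The analytical constructions known to us give up some of the desired properties. Pironio's liftings \cite{pironio2005} and the substitutions of Wu et al.\ \cite{wu2008} treat the new party differently from the old ones. The symmetric constructions of Curchod et al.\ \cite{curchod2019} aim at genuine multipartite nonlocality rather than at facets. The recent generation of facets by Yang and Qian \cite{yang2026} acts on the settings and outcomes of a single party. Closest to our topic, Fan et al.\ \cite{fan2021} reported tight $N$-party generalizations of I3322. These are not symmetric. Moreover, they arise from a three-party inequality by replacing observables with products of observables, so their violation does not grow beyond $N=3$.

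In this paper we treat all numbers of parties at once. First, we show that a nontrivial facet has symmetric generalizations to every number of parties if and only if it is itself symmetric (Theorem~\ref{thm-exist}). Second, we give a symmetric $N$-party generalization of I3322 in closed form and determine its quantum value for all odd $N$ (Theorems~\ref{thm-i3322} and \ref{thm-quantum}). Third, we extend this family to I4422 and all other I$mm$22 inequalities (Theorem~\ref{thm-imm22}), and we construct hybrid inequalities for any $N$. Finally, we show that every nontrivial symmetric bipartite facet has symmetric generalizations that asymptotically tolerate as much noise as the MABK inequalities (Theorem~\ref{thm-mabk}). None of the proofs relies on numerical computation.

\section{Description of ordered lifting}

\subsection{Overview and motivation}

Sequential lifting is a standard tool of polyhedral combinatorics \cite{padberg1973}, which has also been applied to noncontextuality inequalities \cite{choudhary2024}. One fixes the missing coefficients of an inequality one after another, each at the extreme value that keeps the inequality valid. In general the result depends on the sequence, so symmetries are lost.

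For local polytopes this can be avoided. The coefficients carry a partial order such that each deterministic strategy involves a unique largest coefficient. Two coefficients that differ by a permutation of the parties are incomparable in this order, and they can be lifted independently of each other.

\subsection{Coordinates for the local polytope}

For each party $k$ we choose a deterministic \emph{reference strategy} $\xi$. For each setting, and each outcome different from the one prescribed by $\xi$, we introduce a variable that equals one if this outcome is assigned and zero otherwise. We list these variables in any order as $x^k_1,\dots,x^k_{d_k}$ and put $x^k_0=1$. The reference strategy is then the zero vector, and every unit vector is also a strategy. A Bell expression is a function
\begin{align}
F(x)=\sum_{\vec j}c_{\vec j}\,x_{\vec j},\qquad x_{\vec j}=x^1_{j_1}\cdots x^N_{j_N},
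\end{align}
of the joint deterministic strategy $x$. The expectation values of the nonconstant $x_{\vec j}$ are the coordinates of Collins and Gisin \cite{collins2004}, in which the local polytope is full-dimensional \cite{pironio2005}.

We write Bell inequalities as $\mean F\ge0$. A nonzero $F\geq 0$ defines a facet if and only if every Bell expression that vanishes on the zeros of $F$ is a multiple of $F$. We then simply call $F$ a facet. It is \emph{trivial} if it is a nonnegative combination of outcome probabilities.

A \emph{block} is a set of joint strategies obtained by restricting each setting of each party to a subset of its outcomes. On a block, $F$ becomes a Bell expression of a smaller scenario. We will use the following observation several times.

\begin{lemma}\label{lem-blocks}
Let $F$ restrict to a facet on each of several blocks. Link two blocks if $F$ is nonzero somewhere on their intersection, and assume that the resulting graph is connected. If a Bell expression $H$ vanishes on all zeros of $F$ in these blocks, then $H=cF$ on their union, for a single constant $c$.
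\end{lemma}

\begin{proof}
On each block $H$ is a multiple of $F$, and the factors of linked blocks agree.
\end{proof}

\subsection{Completing a partially specified inequality}

We write $\vec i\le\vec j$ if $i_k\le j_k$ for all $k$, and $\vec i<\vec j$ if in addition $\vec i\ne\vec j$. The \emph{leading index} $\vec\ell(x)$ of a strategy has as its $k$-th entry the largest $j$ with $x^k_j=1$. Every multi-index is the leading index of some strategy, and
\begin{align}
F(x)=c_{\vec j}+\sum_{\vec i<\vec j}c_{\vec i}\,x_{\vec i}
\qquad\text{if }\vec\ell(x)=\vec j.
\label{eq-triangular}
\end{align}
A set $D$ of multi-indices is a \emph{lower set} if $\vec i\le\vec j\in D$ implies $\vec i\in D$. Let $X_D$ denote the strategies whose leading index lies in $D$. By Eq.~(\ref{eq-triangular}), the values of $F$ on $X_D$ and its coefficients in $D$ determine each other.

\begin{theorem}\label{thm-lift}
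Let $D$ be a lower set, and let coefficients in $D$ be given such that the resulting function on $X_D$ is nonnegative. Define the remaining coefficients recursively by
\begin{align}
c_{\vec j}=-\min_{x:\,\vec\ell(x)=\vec j}\ \sum_{\vec i<\vec j}c_{\vec i}\,x_{\vec i}.
\label{eq-recursion}
\end{align}
Then the resulting expression $F$ has the following properties.
(a) It is nonnegative on all strategies.
(b) A Bell expression that vanishes on $X_D$ and on the zeros of $F$ is zero.
(c) A permutation of parties with the same settings, outcomes and variables leaves $F$ invariant if it preserves $D$ and the given coefficients.
\end{theorem}

\begin{proof}
(a) On $X_D$ this holds by assumption. Elsewhere it follows from Eqs.~(\ref{eq-triangular}) and (\ref{eq-recursion}).

(b) Let $H\ne0$ be such an expression, and let $\vec j$ be minimal among the multi-indices with a nonzero coefficient $h_{\vec j}$. Then $\vec j\notin D$. A strategy $x$ that attains the minimum in Eq.~(\ref{eq-recursion}) is a zero of $F$. But $H(x)=h_{\vec j}\ne0$ by Eq.~(\ref{eq-triangular}), a contradiction.

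(c) The recursion has a unique solution. The permutation preserves the partial order and commutes with $\vec\ell$, so it maps this solution to a solution.
\end{proof}

We call $F$ the \emph{completion} of the given data. Suppose that $X_D$ is a union of blocks as in Lemma~\ref{lem-blocks}, and that $H$ vanishes on the zeros of $F$. Then $H-cF$ vanishes on $X_D$, and it is zero by (b). So in this situation \emph{the completion is a facet}.

\section{Results}

\subsection{Generalizations of arbitrary symmetric facets}

A symmetric inequality can only reduce to a symmetric one \cite{bernards2021}. The main result of this paper is that there is no other obstruction.

\begin{theorem}\label{thm-exist}
Let $I$ be a nontrivial symmetric facet for $n\ge2$ parties, with any numbers of settings and outcomes, and let $\xi$ be any deterministic strategy of one party. Then there is a nontrivial symmetric facet for $n+1$ parties, with the same settings and outcomes, that reduces to $I$ when any one party uses $\xi$. Consequently, $I$ has symmetric generalizations to all $N>n$.
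\end{theorem}

\begin{proof}
We take $\xi$ as the reference strategy of all parties and proceed in three steps.

(1) The reduction $I(\cdot,\xi)$ is not identically zero. Otherwise, by symmetry, all coefficients of $I$ with a zero entry in their multi-index would vanish. Each remaining coefficient would be the value of $I$ at a tuple of unit vectors, and hence nonnegative. So $I$ would be trivial.

(2) Let $D$ consist of the multi-indices of length $n+1$ with at least one zero entry. To $\vec j\in D$ we assign the coefficient of $I$ obtained by deleting one zero. As $I$ is symmetric, it does not matter which one. The set $X_D$ is the union of the $n+1$ blocks in which one party uses $\xi$. On each of them the data coincide with $I$, and by (1) any two of them are linked.

(3) The completion is therefore a facet, and it is symmetric by Theorem~\ref{thm-lift}(c). It is nontrivial, because reductions of trivial inequalities are trivial. Hence the construction can be iterated.
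\end{proof}

The construction is also efficient. Fix the settings and outcomes of one party, with $d$ variables and $L$ strategies, and scale $I$ to have integer coefficients. Up to permutations there are only $\binom{N+d}{d}$ multi-indices and $\binom{N+L-1}{L-1}$ joint strategies. A symmetric expression is evaluated at $x$ by expanding $\prod_k\sum_jx^k_jz_j$ in $d+1$ formal variables and weighting the terms with the coefficients. Chains of multi-indices have at most $Nd$ steps, and each step of Eq.~(\ref{eq-recursion}) increases the modulus of the coefficients by at most a factor $(d+1)^N$. So all numbers are integers of polynomial length, and the running time is polynomial in $N$. No convex hull and no subsequent facet test is needed.

\subsection{$N$-party generalizations of the I3322 inequality}

For dichotomic observables $A_i,B_j=\pm1$ we put $x_i=(1-A_i)/2$ and $y_j=(1-B_j)/2$. After relabeling Alice's outcomes, the I$mm$22 inequality of Ref.~\cite{collins2004} takes the symmetric form $\mean{I_m}\ge0$ with
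\begin{align}
I_m=1-x_1-y_1+\sum_{i+j\le m+1}x_iy_j-\sum_{i+j=m+2}x_iy_j,
\label{eq-imm22}
\end{align}
where $1\le i,j\le m$. Avis and Ito proved that it defines a facet for every $m$ \cite{avis2007}. The cases $m=2,3,4$ are CHSH, I3322 and I4422.

Let party $k$ have the observables $A^k_1,A^k_2,A^k_3$, and define
\begin{align}
u_k=\frac{A^k_1+A^k_2}{2},\quad s_k=\frac{A^k_1-A^k_2}{2},\quad t_k=A^k_3.
\end{align}
In a deterministic strategy, one of $u_k,s_k$ is $\pm1$ and the other is zero. Let $\lambda=1+\sqrt2$, and let $\epsilon=0$ for odd $N$ and $\epsilon=1$ for even $N$. We consider $F_N=G_N+M_N$ with
\begin{align}
G_N={}&\frac{\lambda^{-\epsilon}\prod_k(\sqrt2+u_k)+\lambda^{\epsilon}\prod_k(\sqrt2-u_k)}{2\sqrt2}\notag\\
&+(-1)^{\lfloor (N-1)/2\rfloor}\prod_ku_k,\label{eq-G}\\
M_N={}&\operatorname{Im}\prod_k(t_k+\ii s_k).
\end{align}
Here $M_N$ is Mermin's polynomial \cite{mermin1990}. The constant term of $F_N$, which plays the role of the classical bound, is $2^{\lfloor N/2\rfloor}$. With $e_j$ the elementary symmetric polynomials in the $u_k$, the first members are
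\begin{align}
F_2&=2-e_1+2e_2+M_2,\notag\\
F_3&=2+e_2-e_3+M_3,\notag\\
F_4&=4-2e_1+2e_2-e_3+M_4,\notag\\
F_5&=4+2e_2+e_4+e_5+M_5.
\end{align}
One has $F_2=2I_3$. Up to scale and relabeling, $F_3$ is the simplest of the 3050 inequalities found in Ref.~\cite{bernards2020}.

\begin{theorem}\label{thm-i3322}
For every $N\ge3$, $F_N$ is a symmetric facet. It reduces to $F_{N-1}$ when one party uses $A_1=A_2=(-1)^N$ and $A_3=1$. In particular, it generalizes I3322.
\end{theorem}

\begin{proof}
The symmetry is evident, and the reduction follows from $\sqrt2\pm1=\lambda^{\pm1}$. We prove the rest in three steps.

(1) $F_N$ is nonnegative. Consider a strategy in which $r$ parties have $u_k=0$, and put $w=\sum_ku_k-\epsilon$. Then $w\equiv r+1 \pmod 2$, and the fraction in Eq.~(\ref{eq-G}) equals
\begin{align}
2^{(r-3)/2}\,(\lambda^{w}+\lambda^{-w}).
\label{eq-cosh}
\end{align}
The bracket increases with $|w|$ and equals $2$, $2\sqrt2$ and $10\sqrt2$ for $|w|=0$, $1$ and $3$. So Eq.~(\ref{eq-cosh}) is at least $2^{\lfloor r/2\rfloor}$. The product $\prod_k(t_k+\ii s_k)$ has modulus $2^{r/2}$, and for odd $r$ its phase is an odd multiple of $\pi/4$. Hence $|M_N|\le2^{\lfloor r/2\rfloor}$. For $r>0$ the last term of Eq.~(\ref{eq-G}) vanishes, and $F_N\ge0$ follows. For $r=0$ we have $M_N=0$ and $G_N\ge1-1=0$.

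(2) Let $H$ vanish on the zeros of $F_N$, and assume by induction that $F_{N-1}$ is a facet. The induction starts with $F_2=2I_3$. Put $\eta=(-1)^N$ and consider the $2N$ blocks in which one party has $u_k=\eta$ and a fixed $t_k=\pm1$. On these, $F_N$ equals $G_{N-1}\pm M_{N-1}$. Both are facets, since they are related by the relabeling $(s,t)\to(-s,-t)$ of one party. If all $u_k=\eta$, then $|w|\ge3$ and $F_N\ge4$ for all values of the $t_k$. So blocks belonging to different parties are linked.

By Lemma~\ref{lem-blocks} there is a $c$ such that $H'=H-cF_N$ vanishes whenever some $u_k=\eta$. The single-party expressions that vanish for $u=\eta$ are spanned by $1-\eta u$ and $s$. Therefore
\begin{align}
H'=\sum_{P\subseteq\{1,\dots,N\}}h_P\prod_{k\in P}s_k\prod_{k\notin P}(1-\eta u_k).
\end{align}

(3) Take all $u_k=0$ and any signs $s_k$, so that $G_N=2^{\lfloor N/2\rfloor}$. Start from $t_k=s_k$. Flipping one $t_k$ multiplies $\prod_k(t_k+\ii s_k)$ by $\ii$. With at most three flips we thus reach $M_N=-2^{\lfloor N/2\rfloor}$, which is a zero of $F_N$. It follows that $\sum_Ph_P\prod_{k\in P}s_k=0$ for all choices of the signs. So all $h_P$ vanish and $H=cF_N$.
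\end{proof}

To discuss the quantum violation, we use the Greenberger-Horne-Zeilinger (GHZ) state $|\Psi\rangle=(|0\cdots0\rangle+e^{\ii\varphi}|1\cdots1\rangle)/\sqrt2$ with a suitable phase, and its mixture with white noise,
\begin{align}
\varrho_v=v\,|\Psi\rangle\langle\Psi|+(1-v)\,\openone/2^N.
\end{align}

\begin{theorem}\label{thm-quantum}
For $N\ge3$, all quantum states and measurements, in any dimension, obey
\begin{align}
\mean{F_N}\ge2^{(N-1)/2}-2^{N-1}.
\label{eq-tsirelson}
\end{align}
The state $\varrho_v$ reaches $\mean{F_N}=2^{\lfloor N/2\rfloor}-v\,2^{N-1}$. For odd $N$ the bound is therefore attained with qubits, and the ratio of the quantum value to the classical bound is exactly $2^{(N-1)/2}$.
\end{theorem}

\begin{proof}
(1) We may assume projective measurements. The operators $U_k,S_k,T_k$ that correspond to $u_k,s_k,t_k$ then satisfy $T_k^2=\openone$ and $|S_k|=(\openone-U_k^2)^{1/2}$. The operator $M_N$ is a signed sum of the terms $\prod_{k\in P}S_k\prod_{k\notin P}T_k$ with $|P|$ odd. Each term is Hermitian, with absolute value $\prod_{k\in P}|S_k|$. Hence $F_N\ge f(U_1,\dots,U_N)$ as operators, where
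\begin{align}
f(u)=G_N(u)-\sum_{|P|\text{ odd}}\ \prod_{k\in P}q_k,\quad q_k=\sqrt{1-u_k^2}.
\end{align}
Since the $U_k$ commute, it suffices to bound $f$ on $[-1,1]^N$.

(2) Put $\Pi=\prod_k(1+q_k)$. The sum over $P$ is at most $\Pi/2$. By the inequality of arithmetic and geometric means, the fraction in Eq.~(\ref{eq-G}) is at least
\begin{align}
\frac1{\sqrt2}\prod_k\sqrt{1+q_k^2}\ \ge\ 2^{-(N+1)/2}\,\Pi .
\end{align}
So $f\ge-\gamma\Pi-|u_1u_2|$ with $\gamma=\frac12-2^{-(N+1)/2}\ge\frac14$. From $q_1+q_2\le2-|u_1u_2|$ and $q_1q_2\le1-|u_1u_2|$ we get $\Pi\le2^N-2^{N-1}|u_1u_2|$. As $2^{N-1}\gamma\ge1$, this gives $f\ge-2^N\gamma$, which is Eq.~(\ref{eq-tsirelson}).

(3) Let every party measure $A_1=-A_2=\sigma_y$ and $A_3=\sigma_x$. Then $U_k=0$ and $T_k+\ii S_k=2|0\rangle\langle1|$. The operator $M_N$ is traceless and has a GHZ eigenvector with eigenvalue $-2^{N-1}$, which gives the stated value.
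\end{proof}

For $N=3$ this proves analytically the relative violation of $100\%$ that was obtained from a semidefinite program in Refs.~\cite{bernards2020,bernards2021}.

The third setting also gives $F_N$ a property that Mermin's inequality lacks for spin measurements \cite{zukowski2002}: it detects $\cos\theta|0\cdots0\rangle+\sin\theta|1\cdots1\rangle$ for all $0<\theta<\pi/2$. To see this, take $T_k=\sigma_x$ for all parties and $U_k=(-1)^k\openone$ for $k\ge3$. Further, take $U_2=\sigma_z$, $U_1=-\cos\phi\,\sigma_z$ and $S_1=-\sin\phi\,\sigma_x$. Then
\begin{align}
\mean{F_N}=(2-\cos2\theta)(1-\cos\phi)-\sin2\theta\sin\phi,
\end{align}
which is negative for small $\phi>0$. Inequalities that combine this property with the MABK violation were constructed, without the symmetry, in Ref.~\cite{fan2021}.

\subsection{$N$-party generalizations of the I4422 and I$mm$22 inequalities}

Theorem~\ref{thm-exist} already provides generalizations of $I_m$, but it says nothing about the growth of their violation. We can control this by prescribing more coefficients before completing.

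\begin{theorem}\label{thm-imm22}
For all $m\ge3$ and $N\ge2$ there are symmetric facets $F_{m,N}$ with $m$ dichotomic settings per party, such that $F_{m,2}=2I_m$ and $F_{m,N+1}$ generalizes $F_{m,N}$. If every party outputs $+1$ for the settings $3,\dots,m-1$, then $F_{m,N}$ becomes $F_N$, with $t=A_m$. In particular, for $N\geq3$ it is violated by $\varrho_v$ whenever $v>2^{\lfloor N/2\rfloor-N+1}$.
\end{theorem}

\begin{proof}
For $N=2$, setting $x_i=y_i=0$ for $3\le i\le m-1$ in Eq.~(\ref{eq-imm22}) leaves $I_3$ in the settings $1,2,m$.

Assume that $F_{m,N-1}$ has been constructed. We choose the reference strategy $\xi$ with $A_1=A_2=(-1)^N$ and all other outcomes $+1$, and we list the variables of the settings $1,2,m$ first. Let $D_1$ contain the multi-indices with a zero entry, and let $D_2=\{0,1,2,3\}^N$. Both are lower sets. On $D_1$ we prescribe the coefficients of $F_{m,N-1}$, as in the proof of Theorem~\ref{thm-exist}. On $D_2$ we prescribe those of $F_N$.

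The set $X_{D_2}$ is a block. On its intersection with a block in which one party uses $\xi$, both prescriptions give $F_{N-1}$, by the induction hypothesis and Theorem~\ref{thm-i3322}. So the data on $D_1\cup D_2$ are consistent, and the $N+1$ blocks are connected by links. The completion $F_{m,N}$ is a symmetric facet with the required reductions. The last claim follows from Theorem~\ref{thm-quantum}, with trivial measurements for the settings $3,\dots,m-1$.
\end{proof}

As an example, for I4422 and three parties the recursion gives
\begin{align}
F_{4,3}=F_3+\sum_{\text{cyclic}}\Big\{&\omega_1\big[(1-u_2)(1-u_3)-s_2s_3\big]\notag\\
&+2\,\omega_1\omega_2u_3\Big\},
\end{align}
where $\omega_k=(1-A^k_3)/2$ and $t_k=A_4^k$. This inequality does not have the additional relabeling symmetry that was imposed in Ref.~\cite{bernards2021} to make the search feasible.

\subsection{Hybrid generalizations}

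Different pairs of parties can also be given different inequalities.

\begin{corollary}
For each pair of $N\geq 3$ parties choose a number $m_{kl}=m_{lk}\ge2$, and let party $k$ have $\max_lm_{kl}$ dichotomic settings. There is a facet that reduces to $I_{m_{kl}}$ for the pair $k,l$ whenever all other parties output $+1$. It is invariant under all party permutations that preserve the numbers $m_{kl}$.
\end{corollary}

\begin{proof}
Take the reference outcomes $+1$, and let $D$ contain the multi-indices with at most two nonzero entries. Since $I_m(x,0)=1-x_1$ for all $m$, the prescriptions for different pairs are consistent. Adding unused settings to $I_m$ preserves the facet property \cite{pironio2005}. All blocks contain the joint reference strategy, where the value is one. So they are linked, and the completion is the desired facet.
\end{proof}

The choice $m_{12}=3$ and $m_{13}=m_{23}=2$ is the hybrid CHSH-I3322 scenario of Ref.~\cite{bernards2021}.

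\subsection{Exponential violation for arbitrary bipartite facets}

Theorem~\ref{thm-imm22} uses the fact that $I_m$ contains I3322. For large $N$, no such assumption is needed.

\begin{theorem}\label{thm-mabk}
Let $I$ be a nontrivial symmetric bipartite facet, with any numbers of settings and outcomes. For every $N\ge12$ with $N\equiv0$ or $3\pmod4$, it has a symmetric $N$-party generalization, with the same settings and outcomes, that is violated by $\varrho_v$ whenever
\begin{align}
v>2^{-(N-1)/2}\big[1+O(N^42^{-N})\big].
\label{eq-visibility}
\end{align}
The implied constant depends only on $I$.
\end{theorem}

The proof is given in Appendix~\ref{app-mabk}. On two of the settings, the generalization is a MABK inequality plus a correction. The correction restores the reduction to $I$, but it only involves events that are exponentially rare for the GHZ state. The leading term in Eq.~(\ref{eq-visibility}) is the MABK threshold, which is optimal among full-correlation inequalities with two settings \cite{werner2001}. The remaining $N\geq12$ are reached by applying Theorem~\ref{thm-exist} once or twice. With the added parties answering deterministically, the threshold for the GHZ state of the other parties exceeds Eq.~(\ref{eq-visibility}) by at most a factor of about two.

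\section{Conclusion}

We showed that every nontrivial symmetric facet of a local polytope has symmetric generalizations to any number of parties, and that they can be computed without a facet enumeration. For I3322 we found a family in closed form whose quantum value we determined for all odd $N$. For all I$mm$22 inequalities, and asymptotically for all nontrivial symmetric bipartite facets, we obtained generalizations with an exponentially small critical visibility.

Several questions remain open. First, ordered lifting produces particular generalizations, so the CPT remains the appropriate tool for listing all of them in a small scenario. Second, symmetries that also relabel settings and outcomes cannot always be imposed, as an example in Ref.~\cite{bernards2021} shows. It would be useful to know which of them can. Third, for even $N$, Theorem~\ref{thm-quantum} only confines the quantum value of $F_N$ to an interval. Finally, we have not addressed whether the absence of a quantum violation, as for the guess-your-neighbor's-input inequality, can be preserved by the construction.

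\appendix

\section{Proof of Theorem~\ref{thm-mabk}}\label{app-mabk}

We construct the inequality on a block with two binary settings per party and then complete it.

\subsection{Choice of the block}

There is a strategy $x^*$ with $\delta=I(x^*,x^*)>0$. Indeed, suppose that $I(x,x)=0$ for all $x$, and take two variables $j,j'$ of different settings. Evaluating at $0$, at the two unit vectors and at their sum gives $c_{00}=0$ and $c_{jj'}+c_{j'j}=0$. By symmetry, $c_{jj'}=0$. So $I$ is a sum of terms, each of which depends on the two outcomes of one setting only and vanishes at the reference outcomes. Giving all other settings their reference outcomes shows that each term is nonnegative. Then $I$ is trivial, a contradiction.

A nontrivial facet needs at least two settings with more than one outcome. We choose a reference strategy $\xi$ that differs from $x^*$ in exactly one setting. The first variable $a=x_1$ is the one that equals one at $x^*$, and the second variable $b=x_2$ belongs to another setting. Let $Y=X_{\{0,1,2\}^N}$ be the block in which all further variables are zero.

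A point of $Y$ has \emph{type} $(\rho,\mu,\nu)$ if $\rho$ parties have $a=1$, if $\mu$ of these have $b=1$, and if $\nu$ of the others have $b=1$. Its \emph{weight} $\rho+\nu$ is the number of parties that deviate from $\xi$. A basis for the Bell expressions on $Y$ is given by the monomials
\begin{align}
\prod_{k\in P}a_k\prod_{k\in Q}b_k\prod_{k\notin P\cup Q}(1-a_k)
\label{eq-monomials}
\end{align}
with disjoint $P$ and $Q$. We call $|P|+|Q|$ the \emph{degree}. The sum of all monomials with $|P|=p$ and $|Q|=q$ has the value
\begin{align}
\Sigma_{pq}=\binom{\mu}{\rho-p}\binom{\nu}{p+q-\rho},
\label{eq-sigma}
\end{align}
where binomial coefficients with a negative lower entry are zero.

A monomial of degree $e$ vanishes if $\rho>e$ or if the weight is less than $e$. Conversely, the coefficients with $P\cup Q=W$ can be read off from the points with $a=1$ on $W$ and $a=b=0$ elsewhere. This has two consequences. An expression vanishes for $\rho\ge4$ if and only if it has degree at most three. It vanishes at all points of weight at most two if and only if it has no terms of degree at most two.

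\subsection{Construction on the block}

Let $\kappa(y)=1$ for $y\equiv0,3\pmod4$ and $\kappa(y)=0$ otherwise. With $\zeta_k=1-(1+\ii)a_k+(\ii-1)b_k=\ii^{\,b_k-a_k-2a_kb_k}$, the MABK expression reads
\begin{align}
K=\frac12\Big\{1+\operatorname{Re}\Big[(1+\ii)\prod_k\zeta_k\Big]\Big\}=\kappa(\nu-\mu-\rho).
\end{align}
For any shift of the argument of $\kappa$, and any number $n\geq2$ of parties, this is a facet. For $n=2$ it is a CHSH inequality. For $n\ge3$, fixing one party to any of its four strategies gives a shifted expression for $n-1$ parties. These blocks cover all strategies, and blocks of different parties are linked, so Lemma~\ref{lem-blocks} gives the induction step.

We now define
\begin{align}
R=K-\Sigma_{00}-\Sigma_{10}+\Sigma_{01}-\Sigma_{02}+\tfrac35\Sigma_{03}+\Sigma_{12}.
\end{align}
Its values follow from Eq.~(\ref{eq-sigma}) and are listed in Tab.~\ref{tab-R}. The table shows that $R\ge0$ and that $R$ vanishes at all points of weight at most two.

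\begin{table}[t]
\begin{tabular}{ccll}
\toprule
$\rho$&$\mu$&$R$&zeros\\
\midrule
0&0&$\kappa(\nu)+\frac1{10}(\nu-1)(\nu-2)(\nu-5)$&$\nu=0,1,2,5$\\[2pt]
1&0&$\kappa(\nu-1)-1+\binom\nu2$&$\nu=0,1,2$\\[2pt]
1&1&$\kappa(\nu-2)-\nu+\frac85\binom\nu2$&$\nu=0,1$\\[2pt]
2&0&$\kappa(\nu-2)$&$K=0$\\[2pt]
2&1&$\kappa(\nu-3)+\nu$&$\nu=0$\\[2pt]
2&2&$\kappa(\nu)-1+\frac{13}5\nu$&$\nu=0$\\[2pt]
3&any&$K+\binom\mu2+\frac35\binom\mu3$&$\mu\le1$, $K=0$\\[2pt]
$\ge4$&any&$K$&$K=0$\\
\bottomrule
\end{tabular}
\caption{The values and all zeros of the auxiliary expression $R$ at points of type $(\rho,\mu,\nu)$.}
\label{tab-R}
\end{table}

Next, expand the restriction of $I$ to the variables $a,b$ in the two-party sums $\Sigma_{pq}$ with $p+q\le2$. Let $E_2$ be the $N$-party expression with the same coefficients. It equals $I$ on any pair of parties when the others use $\xi$. Put
\begin{align}
E=E_2+\gamma_0\Sigma_{03}+\gamma_1\Sigma_{12}+\frac{\delta}{\nu^*}(\Sigma_{30}-\Sigma_{21}),
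\end{align}
where $\nu^*=4\lfloor(N-2)/4\rfloor$. We choose $\gamma_0$ such that $E$ vanishes at type $(0,0,5)$, and $\gamma_1$ such that it vanishes at type $(1,0,2)$. Each condition involves only the respective constant, and neither depends on $N$. Furthermore, Eq.~(\ref{eq-sigma}) gives
\begin{align}
E&=\delta\,(1-\nu/\nu^*)&&\text{for }\rho=2,\ \mu=0,\notag\\
E&=\delta\,(1-\mu)/\nu^*&&\text{for }\rho=3,\ \mu\le1,\notag\\
E&=0&&\text{for }\rho\ge4.
\label{eq-Evalues}
\end{align}
For $N\equiv0,3\pmod4$ we have $\nu^*<N-2$, and $\nu^*$ is the largest $\nu\le N-2$ with $\kappa(\nu-2)=0$. Comparing with Tab.~\ref{tab-R}, we see that $E\ge0$ on all zeros of $R$. Therefore
\begin{align}
F^0=\alpha R+E,\qquad\alpha=\max_{x\in Y:\,R(x)>0}\frac{-E(x)}{R(x)},
\end{align}
is symmetric and nonnegative on $Y$. It agrees with $I$ at the points of weight at most two. At type $(2,0,N-2)$ we have $R=1$ and $E\le-\delta/N$, so
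\begin{align}
\alpha\ge\delta/N.
\label{eq-alpha}
\end{align}

\subsection{The facet property}

We claim that an expression $H$ on $Y$ is zero if it vanishes on the zeros of $F^0$ and at all points of weight at most two. We use the following result of Gottlieb \cite{gottlieb1966}. If numbers indexed by the $q$-subsets of an $n$-set sum to zero within every $w$-subset, and $q\le w\le n-q$, then they all vanish.

(1) Consider the blocks in which four parties are fixed to strategies with $a=1$. They cover the points with $\rho\ge4$, and on each of them $F^0=\alpha K$ is a facet. Two such blocks are linked if their fixed parties are disjoint. As $N\ge12$, any two blocks have a common neighbor. By Lemma~\ref{lem-blocks}, $H=\beta K=\beta R$ for $\rho\ge4$, with some constant $\beta$.

(2) The difference $H'=H-\beta R$ vanishes for $\rho\ge4$ and at weight at most two. So it contains only monomials of degree three, with coefficients $h_{P,Q}$. It also vanishes at all common zeros of $R$ and $E$, and we use four types of these.

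Type $(0,0,5)$ shows that the $h_{\emptyset,Q}$ sum to zero within every set of five parties, so they vanish. Type $(1,0,2)$ directly gives $h_{P,Q}=0$ for $|P|=1$. For $|P|=2$, type $(2,0,\nu^*)$ shows that the $h_{P,\{l\}}$ sum to zero over any $\nu^*$ of the other $N-2$ parties. Since $0<\nu^*<N-2$, they vanish too. Finally, type $(3,1,1)$ gives $h_{P,\emptyset}+h_{P\setminus\{k\},\{k\}}=0$ for $|P|=3$ and $k\in P$. Hence $H'=0$.

(3) We are left with $H=\beta R$. At a point that attains the maximum defining $\alpha$, we have $F^0=0$ and $R>0$. So $\beta=0$, which proves the claim.

Now let $D$ be the union of $\{0,1,2\}^N$ and the set of multi-indices with at most two nonzero entries. We prescribe $F^0$ on $Y$, and we prescribe $I$ on each block in which all but two parties use $\xi$. These data are consistent. Their completion $F$ is symmetric and reduces to $I$.

Let $H$ vanish on the zeros of $F$. Two of the two-party blocks are linked if they share a party, by step (1) in the proof of Theorem~\ref{thm-exist}. So there is a $c$ such that $H-cF$ vanishes on all of them. By the claim it vanishes on $Y$, and by Theorem~\ref{thm-lift}(b) it is zero. Thus $F$ is a facet.

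\subsection{The quantum violation}

Each party measures $a=(\openone-\sigma_x)/2$ and $b=(\openone-\sigma_y)/2$ and sets all other variables to zero. Then $\mean F=\mean{F^0}$ and $\zeta_k=(1+\ii)|1\rangle\langle0|$. For a suitable phase of the GHZ state, $\varrho_v$ gives
\begin{align}
\mean K=\tfrac12\big(1-v\,2^{(N-1)/2}\big).
\end{align}
Each monomial in Eq.~(\ref{eq-monomials}) projects onto a product of eigenstates of $\sigma_x$ and $\sigma_y$, so its expectation value lies between $0$ and $2^{1-N}$. The expressions $R-K$ and $E$ contain $O(N^3)$ monomials, with coefficients bounded independently of $N$. Together with Eq.~(\ref{eq-alpha}), this gives
\begin{align}
\mean F/\alpha=\tfrac12\big(1-v\,2^{(N-1)/2}\big)+O(N^42^{-N}),
\end{align}
uniformly in $v$. This is negative under the condition in Eq.~(\ref{eq-visibility}). \qed

\begin{thebibliography}{99}

\bibitem{brunner2014} N. Brunner, D. Cavalcanti, S. Pironio, V. Scarani, and S. Wehner, Rev. Mod. Phys. \textbf{86}, 419 (2014).

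\bibitem{pitowsky1991} I. Pitowsky, Math. Program. \textbf{50}, 395 (1991).

\bibitem{bernards2020} F. Bernards and O. G\"uhne, Phys. Rev. Lett. \textbf{125}, 200401 (2020).

\bibitem{bernards2021} F. Bernards and O. G\"uhne, \emph{Finding optimal Bell inequalities using the cone-projection technique}, arXiv:2103.17247.

\bibitem{mermin1990} N. D. Mermin, Phys. Rev. Lett. \textbf{65}, 1838 (1990).

\bibitem{ardehali1992} M. Ardehali, Phys. Rev. A \textbf{46}, 5375 (1992).

\bibitem{belinskii1993} A. V. Belinskii and D. N. Klyshko, Phys. Usp. \textbf{36}, 653 (1993).

\bibitem{clauser1969} J. F. Clauser, M. A. Horne, A. Shimony, and R. A. Holt, Phys. Rev. Lett. \textbf{23}, 880 (1969).

\bibitem{froissart1981} M. Froissart, Nuovo Cimento B \textbf{64}, 241 (1981).

\bibitem{sliwa2003} C. \'Sliwa, Phys. Lett. A \textbf{317}, 165 (2003).

\bibitem{collins2004} D. Collins and N. Gisin, J. Phys. A \textbf{37}, 1775 (2004).

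\bibitem{bancal2010} J.-D. Bancal, N. Gisin, and S. Pironio, \emph{Looking for symmetric Bell inequalities}, arXiv:1004.4146.

\bibitem{pironio2005} S. Pironio, J. Math. Phys. \textbf{46}, 062112 (2005).

\bibitem{wu2008} Y.-C. Wu, P. Badzi\k{a}g, M. Wie\'sniak, and M. \.Zukowski, \emph{Extending Bell inequalities to more parties}, arXiv:0712.3666.

\bibitem{curchod2019} F. J. Curchod, M. L. Almeida, and A. Ac\'in, \emph{A versatile construction of Bell inequalities for the multipartite scenario}, arXiv:1808.10688.

\bibitem{yang2026} Y.-G. Yang and C. Qian, \emph{Generation of Bell facets and exact quantum bounds}, arXiv:2612.25647.

\bibitem{fan2021} X.-Y. Fan, Z.-P. Xu, J.-L. Miao, H.-Y. Liu, Y.-J. Liu, W.-M. Shang, J. Zhou, H.-X. Meng, O. G\"uhne, and J.-L. Chen, \emph{Generalized iterative formula for Bell inequalities}, arXiv:2109.05521.

\bibitem{padberg1973} M. W. Padberg, Math. Program. \textbf{5}, 199 (1973).

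\bibitem{choudhary2024} R. Choudhary, R. S. Barbosa, and A. Cabello, \emph{Lifting noncontextuality inequalities}, arXiv:2401.12349.

\bibitem{avis2007} D. Avis and T. Ito, \emph{New classes of facets of cut polytope and tightness of $I_{mm22}$ Bell inequalities}, arXiv:math/0505143.

\bibitem{zukowski2002} M. \.Zukowski, \v{C}. Brukner, W. Laskowski, and M. Wie\'sniak, Phys. Rev. Lett. \textbf{88}, 210402 (2002).

\bibitem{werner2001} R. F. Werner and M. M. Wolf, Phys. Rev. A \textbf{64}, 032112 (2001).

\bibitem{gottlieb1966} D. H. Gottlieb, Proc. Am. Math. Soc. \textbf{17}, 1233 (1966).

\end{thebibliography}

\end{document}
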